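# NEUTRINO MASSES AND MIXING FROM A SINGLE CHARGED LEPTON SINGLET IN THE PPF 3-3-1 GAUGE MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the Pisano-Pleitez-Frampton 3-3-1 model, with three scalar triplets and one vector-like charged lepton, reproduces the charged lepton masses and all measured neutrino oscillation parameters. There is no sextet and no right-handed neutrino, and the lepton sector has six Yukawa couplings. We compute the complete one-loop neutrino mass matrix and invert it in closed form on one of the two branches with a massless electron. This branch requires normal ordering, a lightest neutrino mass of 1.7–7.3 meV, and a relation among the CP phases. An explicit solution with the physical electron mass lies within $1\sigma$ of every oscillation parameter and gives $m_{\beta\beta}=0.10$ meV. It needs no small lepton number violating parameter: a quartic coupling of 0.07 suffices at a breaking scale of 300 TeV. The decay $\mu\to3e$ then requires bileptons heavier than 66 TeV, so additional weak multiplets are needed to postpone the Landau pole of the model.

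PACS numbers: 12.60.Cn; 12.60.Fr; 14.60.Hi; 14.60.Pq.

Key words: 3-3-1 gauge models, vector-like leptons, radiative neutrino masses, lepton mixing

## 1 Introduction

In the Pisano-Pleitez-Frampton (PPF) model [1,2], with gauge group $SU(3)_c\otimes SU(3)_L\otimes U(1)_X$, both chiralities of a charged lepton share a triplet with their neutrino. Three scalar triplets break the symmetry and give masses to the quarks. They allow only an antisymmetric lepton coupling, which yields the charged spectrum $(0,m,m)$. The usual remedy is a scalar sextet [3].

Palcu [4], using the algebraic method of Cotăescu [5], kept only the three triplets and built the sextets as their tensor products. The diagonal Yukawa couplings are then shared by charged leptons and neutrinos, and the neutrino scale is set by one parameter $a$ of the Higgs sector. Small masses require either $1-a\simeq10^{-16}$, with a $Z'$ lighter than the $Z$, or $a\lesssim10^{-20}$. Mixing angles were not computed, and a mechanism without this tuning was left open.

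Most later work keeps the sextet. A small vev of its weak triplet gives Majorana masses [6], but this vev must be about $10^{-10}$ of the doublet one, and the tree-level matrix does not fit the data [7,8]. Fits have been obtained by adding Zee loops [8] or effective operators [7,9].

A smaller alternative is due to Duong and Ma [10], who replaced the sextet by one charged singlet lepton $E$. Montero, Pires and Pleitez [11] found that neutrino masses then arise at one loop, as in the Zee model [12]. They kept the diagram with two antisymmetric vertices, and their numerical example has a small solar angle, which is now excluded. Fonseca and Hirsch [13] revisited this extension and its one-loop diagrams. We know of no solution with a single $E$ that gives the measured masses and mixing.

We construct such a solution here. The model is renormalizable, has the scalar content of Ref. [4], and generates both composite sextets of that work. It also generates two further terms in the neutrino mass matrix, which make the fit possible.

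Sec. 2 reviews the model. Sec. 3 derives the mass matrices, solves for the couplings and gives an explicit example. Sec. 4 collects the predictions and the limits of the result.

## 2 Brief review of the model

All fermion fields are left-handed Weyl spinors. A bar denotes complex conjugation.

**Lepton families**

$$f_\alpha=(\nu_\alpha,\ell_\alpha,\ell^c_\alpha)^T\sim(\mathbf 1,\mathbf 3,0),\qquad E\sim(\mathbf 1,\mathbf 1,-1),\qquad E^c\sim(\mathbf 1,\mathbf 1,+1).\tag{1}$$

**Quark families**

Two families transform as $(\mathbf 3,\mathbf 3^*,-1/3)$ and one as $(\mathbf 3,\mathbf 3,2/3)$, with the usual singlets [1,2]. They do not enter the lepton masses at the order considered.

**Higgs triplets**

The triplets $\eta=(\eta^0,\eta_1^-,\eta_2^+)$, $\rho=(\rho^+,\rho^0,\rho^{++})$ and $\chi=(\chi^-,\chi^{--},\chi^0)$ have $X=0,1,-1$. Their neutral components have vevs $v_\eta,v_\rho,v_\chi$. We define

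$$v^2=v_\eta^2+v_\rho^2=(174.1\ {\rm GeV})^2,\qquad u^2=v_\eta^2+v_\chi^2,\qquad\tan\beta=v_\rho/v_\eta .$$

The ratio $a=v^2/(v^2+v_\chi^2)$ plays the role of the parameter of Ref. [4]. We leave $\beta$ free.

The renormalizable potential can be written around this vacuum as

$$\begin{aligned}V={}&\sum_{i,j}\Lambda_{ij}(\phi_i^\dagger\phi_i-v_i^2)(\phi_j^\dagger\phi_j-v_j^2)+\lambda_0\Big|\frac{v_\rho v_\chi}{v_\eta}\bar\eta-\rho\times\chi\Big|^2+\lambda_1|\rho^\dagger\eta|^2\\&+\lambda_2|\chi^\dagger\eta|^2+\lambda_3|\rho^\dagger\chi|^2+\big[\lambda(\rho^\dagger\eta)(\chi^\dagger\eta)+{\rm H.c.}\big],\end{aligned}\tag{2}$$

with $\phi_i=\eta,\rho,\chi$. Take $\Lambda$ positive definite, $\lambda_0,\dots,\lambda_3>0$ and $|\lambda|^2<\lambda_1\lambda_2$. Then $V\ge0$, and $V$ vanishes at the stated vevs, which are therefore a global minimum. Only $\lambda$ violates lepton number, and no neutral scalar carries lepton number [11,13].

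The singly charged scalars orthogonal to the Goldstone bosons are

$$H_1^-=\frac{v_\rho\eta_1^-+v_\eta\rho^-}{v},\qquad H_2^+=\frac{v_\chi\eta_2^++v_\eta\chi^+}{u}.\tag{3}$$

To linear order, $\rho^\dagger\eta=vH_1^-$ and $\chi^\dagger\eta=uH_2^+$. Their squared mass matrix has diagonal entries $v^2(\lambda_1+\lambda_0v_\chi^2/v_\eta^2)$ and $u^2(\lambda_2+\lambda_0\tan^2\beta)$, and off-diagonal entry $\lambda vu$. We call its eigenvalues $M_1^2$ and $M_2^2$.

## 3 Fermion masses

### 3.1 Charged lepton masses

The most general renormalizable lepton couplings are

$$-\mathcal L=\tfrac12F_{\alpha\beta}\,\epsilon^{ijk}f_{\alpha i}f_{\beta j}\eta_k+c_\alpha(\rho^\dagger f_\alpha)E^c+b_\alpha(\chi^\dagger f_\alpha)E+M_0EE^c+{\rm H.c.},\tag{4}$$

with $F^T=-F$. We take $M_0$ real.

A unitary change of family basis brings $c$ to $(0,0,c_3)$. A rotation of the first two families then sets $F_{13}=0$. Six couplings remain, $F_{12},F_{23},c_3,b_1,b_2,b_3$, and no texture has been assumed. We write

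$$\mathsf A=v_\eta F=\begin{pmatrix}0&A'&0\\-A'&0&A\\0&-A&0\end{pmatrix},\qquad\mathsf C=v_\rho c=C\,e_3,\qquad\hat b=\frac b{|b|},\tag{5}$$

where $e_i$ are the basis vectors. The mass matrix between $(\ell,E)$ and $(\ell^c,E^c)$ is

$$\mathcal M=\begin{pmatrix}\mathsf A&\mathsf C\\v_\chi b^T&M_0\end{pmatrix}.\tag{6}$$

Define $m_E$ and $\varphi$ by $v_\chi|b|=m_E\cos\varphi$ and $M_0=m_E\sin\varphi$. The last row of (6) gives the mass $m_E$ to the right-handed direction $n=(\bar{\hat b}\cos\varphi,\ \sin\varphi)^T$.

Let $K=(\mathsf A,\mathsf C)$ denote the first three rows. Up to relative corrections of order $|K|^2/m_E^2$, the squared mass matrix of the light left-handed leptons is

$$H=K(1-nn^\dagger)K^\dagger=\mathsf A\mathsf A^\dagger+\mathsf C\mathsf C^\dagger-zz^\dagger,\tag{7}$$

where

$$z=x\cos\varphi+\mathsf C\sin\varphi,\qquad x=\mathsf A\bar{\hat b}=\big(A'\bar{\hat b}_2,\ A\bar{\hat b}_3-A'\bar{\hat b}_1,\ -A\bar{\hat b}_2\big)^T.\tag{8}$$

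The adjugate of $\mathsf A$ is $qq^T$, with $q=(A,0,A')^T$. The determinant of (6) therefore gives

$$m_em_\mu m_\tau=\cos\varphi\;|A'C|\;|A\hat b_1+A'\hat b_3|.\tag{9}$$

The electron can thus be light in two ways:

- $A'C$ is small (case I);
- $A\hat b_1+A'\hat b_3$ is small (case II).

We solve case I. The predictions below refer to that case.

### 3.2 Neutrino mass matrix

**One-loop masses.** Both factors of the $\lambda$ term in (2) vanish in the vacuum. Its only effect on the propagators is therefore the mixing of $H_1$ with $H_2$. Gauge and Goldstone bosons propagate with conserved lepton number and give no Majorana mass at one loop.

From (3) and (4), the neutrinos couple to $(\ell^c,E^c)H_1^-$ through $Y_1/v$ and to $(\ell,E)H_2^+$ through $Y_2/u$, where

$$Y_1=(-v_\rho F,\ v_\eta c),\qquad Y_2=(v_\chi F,\ v_\eta b).\tag{10}$$

The mixed Euclidean propagator is $-\lambda vu/[(p^2+M_1^2)(p^2+M_2^2)]$, up to the phase of $\lambda$. Apart from an unphysical overall phase, the loop gives

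$$M(\nu)=\frac{\lambda}{16\pi^2}\,Y_2\,\bar{\mathcal M}\,I(\mathcal M^T\bar{\mathcal M})\,Y_1^T+{\rm T},\qquad I(m^2)=\int_0^\infty\frac{y\,dy}{(y+m^2)(y+M_1^2)(y+M_2^2)}.\tag{11}$$

Here T denotes the transpose of the preceding terms. The integral is finite. For the three light leptons it equals $I_0=\ln(M_1^2/M_2^2)/(M_1^2-M_2^2)$.

First replace $I$ by $I_0$ for all four states. Direct multiplication gives

$$Y_2\bar{\mathcal M}Y_1^T=v_\eta v_\rho v_\chi\big(F\bar FF+bb^\dagger F+F\bar c\,c^T\big)+v_\eta^2M_0\,b\,c^T.$$

The matrix $F\bar FF$ is antisymmetric and drops out of (11). Hence

$$M(\nu)=\frac{\lambda I_0v_\eta}{16\pi^2}\Big[v_\eta M_0\,b\,c^T+v_\rho v_\chi\,F\big(\bar c\,c^T-\bar b\,b^T\big)+{\rm T}\Big].\tag{12}$$

For large $M_0$, integrating out $E$ produces the operator $c_\alpha b_\beta(\rho^\dagger f_\alpha)(\chi^\dagger f_\beta)/M_0$. Its symmetric part is the $\rho\otimes\chi$ sextet of Ref. [4]. The first term of (12) is the $\eta\otimes\eta$ sextet, with the same flavour matrix. The two terms containing $F$ have no counterpart there.

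In the basis (5), Eq. (12) reads $M(\nu)=\kappa N$, with

$$\kappa=\frac{\lambda I_0v_\chi}{16\pi^2v_\rho},\qquad N=t\,(e_2e_3^T+e_3e_2^T)+\hat b\,w^T+w\,\hat b^T,\tag{13}$$

$$t=A|C|^2,\qquad w=s^2(G\,e_3-x),\qquad G=C\tan\varphi\cot^2\beta,\qquad s^2=v_\rho^2|b|^2.\tag{14}$$

We now restore $I_E=I(m_E^2)$ for the heavy state. Its part of $\mathcal M$ is $(z^T,m_E)^Tn^\dagger$. Inserting this in (11) subtracts from $N$ the term

$$(1-I_E/I_0)\big[(\hat b+\epsilon)w^T+{\rm T}\big],\qquad\epsilon=\frac{\cos\varphi\;\mathsf A\bar z}{v_\eta^2|b|^2}.$$

The part containing $\hat b$ is absorbed by redefining $s^2=v_\rho^2|b|^2I_E/I_0$. The remainder has relative size $4\times10^{-5}$ in the example below, and we drop it.

**Solution for a massless electron.** Set $A'=0$. The first row of $H$ then vanishes, so the first family is the electron. Eq. (13) gives

$$N_{11}=0,\quad N_{12}=\hat b_1w_2,\quad N_{13}=\hat b_1w_3,\quad N_{22}=2\hat b_2w_2,\quad N_{33}=2\hat b_3w_3,\quad\det N=2tN_{12}N_{13},$$

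with $w_2=-s^2A\bar{\hat b}_3$. For $N_{12}N_{33}\ne0$ these relations imply

$$N_{11}=0,\qquad Q\equiv-\frac{\det N}{N_{12}^2N_{33}}=\frac{|C|^2}{s^2|\hat b_3|^2}>0.\tag{15}$$

The ratio $Q$ is invariant under rephasing of the families and rescaling of $N$. Its positivity is a relation among the CP phases.

Conversely, let $N$ be any symmetric matrix with $N_{11}=0$, $Q>0$ and $N_{13}\ne0$. Choose

$$\hat b\propto\Big(1,\ \frac{N_{22}}{2N_{12}},\ \frac{N_{33}}{2N_{13}}\Big),\qquad\frac GA=-\bar{\hat b}_2-\bar{\hat b}_3\frac{N_{13}}{N_{12}},\qquad s^2=\frac{|C|^2}{Q|\hat b_3|^2}.\tag{16}$$

The first two choices reproduce $N_{12},N_{13},N_{22},N_{33}$ up to a common factor, which $\lambda$ absorbs. The third reproduces $Q$. Since $\det N$ is linear in $N_{23}$ with nonzero coefficient, it also reproduces $N_{23}$.

It remains to obtain $m_\mu$ and $m_\tau$. Assume $G\ne0$, fix any $\beta$, and take $A>0$. The relation $C\tan\varphi=G\tan^2\beta$ fixes the phase of $C$, and fixes $\varphi$ as a function of $|C|/A$. The nonzero block of (7) becomes

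$$A^2\,\mathbb 1+|C|^2e_3e_3^T-\cos^2\varphi\,(x+G\tan^2\beta\,e_3)(x+G\tan^2\beta\,e_3)^\dagger .$$

As $|C|/A\to0$ we have $\cos\varphi\to0$, and the ratio of the two eigenvalues tends to one. As $|C|/A\to\infty$ this ratio tends to zero. By continuity it equals $m_\mu^2/m_\tau^2$ somewhere in between, and $A$ then fixes $m_\tau$.

*Thus, apart from the degenerate matrices with $N_{12}N_{13}N_{33}G=0$, the conditions (15) are necessary and sufficient, and Eq. (16) gives the couplings.*

**Comparison with oscillation data.** We use the following ranges, which contain the $3\sigma$ intervals of NuFit 7.0 [14] for both orderings:

$$\begin{gathered}0.287\le s_{12}^2\le0.322,\qquad0.0206\le s_{13}^2\le0.0241,\qquad0.44\le s_{23}^2\le0.59,\\72\le\Delta m^2_{21}/{\rm meV}^2\le77,\qquad2460\le|\Delta m^2_{3\ell}|/{\rm meV}^2\le2580.\end{gathered}\tag{17}$$

As usual, $s_{ij}$, $c_{ij}$ and $t_{ij}$ are the sine, cosine and tangent of $\theta_{ij}$.

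Write $M(\nu)=U\,{\rm diag}(\tilde m_i)\,U^T$ in the basis (5), with $U$ in the standard parametrization and $|\tilde m_i|=m_i$. The diagonalization of $H$ rotates only the second and third families. The masses, $\theta_{12}$ and $\theta_{13}$ are therefore the physical ones, while $\theta_{23}$ and $\delta$ are those before this rotation.

The consequences of a vanishing $ee$ entry are known [15], and we evaluate them on (17). Inverted ordering gives

$$|M_{ee}|\ge c_{13}^2(m_1c_{12}^2-m_2s_{12}^2)-m_3s_{13}^2>0.31\,m_1,$$

and is excluded. For normal ordering take $\tilde m_2>0$ and $\tilde m_3=m_3e^{i(\theta+2\delta)}$. Then $M_{ee}=0$ means

$$\tilde m_1c_{12}^2=-\big(m_2s_{12}^2+m_3t_{13}^2e^{i\theta}\big).\tag{18}$$

As functions of $m_1$, the modulus of the left side has slope at least $0.678$, and that of the right side has slope at most $0.347$ in absolute value. Each $\theta$ therefore gives a unique $m_1$, which depends continuously on $\theta$. Testing (18) at the ends of the ranges (17) gives

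$$1.7<m_1<7.3,\qquad8.6<m_2<11.5,\qquad49.6<m_3<51.4\qquad({\rm meV}).\tag{19}$$

In particular $\det N\ne0$, so the term $F\bar cc^T$ in (12) is indispensable.

We next show that $Q>0$ can be met for every $\delta$. Write $\tilde m_1=-m_1e^{i\alpha}$ and $\arg M_{33}=\theta+2\delta+\gamma$. From (17)–(19),

$$|\sin\alpha|\le\frac{m_3t_{13}^2}{m_2s_{12}^2}<0.515,\qquad|\sin\gamma|\le\frac{m_2(1-c_{23}^2c_{13}^2)}{m_3c_{23}^2c_{13}^2}<0.35 .$$

Both angles are acute, so $|\alpha-\gamma|<52^\circ$. Eliminating $\tilde m_1$ with (18) gives

$$M_{12}=m_2c_{13}c_{23}t_{12}+m_3t_{13}e^{i\theta}\big(s_{23}e^{i\delta}+s_{13}c_{23}t_{12}\big)\equiv P+Re^{i\psi}.$$

Here $0<P<5.9$ meV, $R>4.1$ meV, and $\psi-\theta$ is constant. Since $\det M(\nu)=\tilde m_1\tilde m_2\tilde m_3$,

$$\arg Q=\alpha-\gamma-2\arg M_{12}.\tag{20}$$

Let $\psi$ run from $-90^\circ$ to $90^\circ$. Then $2\arg M_{12}$ runs continuously from below $-69^\circ$ to above $69^\circ$, so (20) has a zero.

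*Hence every normally ordered point of (17), with any $\delta$, admits a matrix obeying (15).* The phase relation fixes $\theta$, and with it $m_1$ and both Majorana phases.

The same estimates exclude the Majorana ansatz of Ref. [4], whatever its off-diagonal couplings. That ansatz has $M_{ee}:M_{\mu\mu}:M_{\tau\tau}=m_e:m_\mu:m_\tau$. Its tiny $ee$ entry forces normal ordering with $m_2<11.5$ meV. Then

$$|M_{\mu\mu}|\ge m_3|U_{\mu3}|^2-m_2(1-|U_{\mu3}|^2)>14\ {\rm meV},$$

whereas the ansatz allows at most $m_3m_\mu/m_\tau<3.1$ meV.

**Restoring the electron mass.** Let $e$ and $r=(r_f,r_E)$ be the unit left- and right-handed electron vectors. They satisfy $e^\dagger K=m_er^\dagger+\zeta n^\dagger$, with $\zeta=e^\dagger z$. Put $b_e=e^\dagger\hat b$ and $V_{ee}=r_f^\dagger\bar e$.

Antisymmetry gives $e^\dagger\mathsf A\bar e=0$, that is, $\zeta b_e\cos\varphi=-m_eV_{ee}$. Using $r^\dagger n=0$, we also have

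$$e^\dagger\mathsf C=m_e\bar r_E+\zeta\sin\varphi,\qquad e^\dagger x=\zeta\cos\varphi-m_e\bar r_E\tan\varphi .$$

Substitution in (13) yields

$$N_{ee}=2s^2m_e\Big[V_{ee}(1-\cot^2\beta\tan^2\varphi)+b_e\bar r_E\tan\varphi\,(1+\cot^2\beta)\Big]+O(m_e^2/b_e^2).\tag{21}$$

The double beta decay mass $m_{\beta\beta}=|\kappa N_{ee}|$ is thus proportional to the electron mass.

We now give a solution that includes $m_e$ and the charged lepton rotation. It can be checked by hand from (7) and (13). Take

$$\begin{gathered}A=0.4123\ {\rm GeV},\qquad A'=0.778\ {\rm MeV},\qquad C=1.7327\ {\rm GeV},\qquad s^2=6.46\ {\rm GeV}^2,\\\hat b=(-0.1744,\ 0.2000,\ 0.96415),\qquad\tan\varphi=-0.025,\qquad\tan\beta=\tfrac12 .\end{gathered}\tag{22}$$

Then $x=(0.0001556,\ 0.397655,\ -0.08246)$ GeV, and

$$H=\begin{pmatrix}5.811\times10^{-7}&-6.184\times10^{-5}&-3.012\times10^{-4}\\\cdot&0.011961&0.049985\\\cdot&\cdot&3.15643\end{pmatrix}{\rm GeV}^2 .$$

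The charged lepton masses are $0.511$, $105.67$ and $1776.9$ MeV, in agreement with (9). The eigenvectors $U_e,U_\mu,U_\tau$ are the columns of

$$U_L=\begin{pmatrix}0.99999&-0.005108&-0.000096\\0.005109&0.99986&0.01589\\0.000015&-0.01589&0.99987\end{pmatrix}.$$

Eq. (14) gives $t=1.23783$ and $w=-(0.001005,\ 2.56885,\ 0.58663)$, both in GeV$^3$. Therefore

$$N=\begin{pmatrix}0.00035&0.44781&0.10134\\\cdot&-1.02754&-1.35626\\\cdot&\cdot&-1.13120\end{pmatrix}{\rm GeV}^3 .$$

With $\kappa=-20.11$ meV/GeV$^3$, the neutrino mass matrix in the flavour basis is

$$\kappa\,U_L^TNU_L=\begin{pmatrix}-0.099&-8.868&-2.039\\\cdot&19.889&27.239\\\cdot&\cdot&23.615\end{pmatrix}{\rm meV}.\tag{23}$$

Its $ee$ entry agrees with (21). Its eigenvalues and eigenvectors are

- $2.08$ meV, with $(0.825,\ -0.311,\ 0.472)$;
- $-8.87$ meV, with $(0.545,\ 0.659,\ -0.518)$;
- $50.20$ meV, with $(-0.150,\ 0.685,\ 0.713)$.

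The table compares the result with the normal ordering fit of Ref. [14], in the variant without the external atmospheric tables.

| | Eq. (23) | NuFit 7.0 |
|---|---|---|
| $\sin^2\theta_{12}$ | 0.304 | $0.3039^{+0.0054}_{-0.0055}$ |
| $\sin^2\theta_{13}$ | 0.0224 | $0.02240^{+0.00052}_{-0.00057}$ |
| $\sin^2\theta_{23}$ | 0.480 | $0.480^{+0.076}_{-0.015}$ |
| $\delta$ (degrees) | 180 | $207^{+24}_{-38}$ |
| $\Delta m^2_{21}/10^{-5}\,{\rm eV}^2$ | 7.44 | $7.451^{+0.071}_{-0.069}$ |
| $\Delta m^2_{31}/10^{-3}\,{\rm eV}^2$ | 2.515 | $2.514\pm0.015$ |

**Phenomenological restrictions on the parameter $a$.** The fitted value of $\kappa$, with $v_\rho=77.9$ GeV, requires

$$|\lambda|\,I_0v_\chi^2=0.247\;\frac{v_\chi}{10^3\ {\rm TeV}}.\tag{24}$$

If both charged scalars have masses near $v_\chi$, then $I_0v_\chi^2\simeq1$. The smallness of the neutrino masses then comes from the loop factor, the ratio $v/v_\chi$, and the couplings that already give $m_\mu$ and $m_\tau$.

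The doubly charged bilepton, of mass $M_Y\simeq M_Wv_\chi/v$, couples the left-handed state $\alpha$ to the right-handed state $\beta$. For real parameters its mixing matrix is

$$V_{\alpha\beta}=\frac1{m_\beta}\,U_\alpha^T\big[\mathsf A^TU_\beta-\cos\varphi\;\hat b\,(z^TU_\beta)\big].$$

The solution (22) gives $V_{ee}=0.74$ and $V_{e\mu}\simeq V_{\mu e}\simeq0.65$. The tree-level formula of Liu and Ng [16] then yields

$$BR(\mu\to3e)=\Big(\frac{M_W}{M_Y}\Big)^4|V_{ee}|^2\big(|V_{e\mu}|^2+|V_{\mu e}|^2\big)\simeq0.46\,a^2\simeq\frac{1.6\times10^{-18}}{(|\lambda|I_0v_\chi^2)^4}.\tag{25}$$

The limit $BR<10^{-12}$ [17] implies $M_Y>66$ TeV, or $a<1.5\times10^{-6}$. By (24) this means $|\lambda|I_0v_\chi^2>0.035$. The scale required by muon decay is therefore one at which the lepton number violating coupling has an ordinary size.

## 4 Concluding Remarks

Three scalar triplets and one charged singlet lepton suffice for all measured lepton masses and mixing parameters in the PPF model. This is the smallest fermionic addition that can work at this order, since a single Weyl singlet must be neutral and leaves the tree-level charged spectrum degenerate. The six Yukawa couplings are as many as in the Majorana ansatz of Ref. [4], and three fewer than in the sextet model with both of its lepton couplings.

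As a complete parameter point, take $v_\chi=300$ TeV, that is $a=3.4\times10^{-7}$, and $\lambda_0=\lambda_2=0.8$. Then $M_1\simeq M_2\simeq v_\chi$ and $I_E/I_0=0.994$, and (22) corresponds to

$$F_{23}=2.65\times10^{-3},\quad F_{12}=5.0\times10^{-6},\quad c_3=0.0223,\quad|b|=0.0327,\quad M_0=-0.25\ {\rm TeV},\quad|\lambda|=0.074 .$$

The consequences are

- $m_1=2.1$ meV, $\sum m_\nu=61$ meV and $m_{\beta\beta}=0.10$ meV;
- $M_Y=139$ TeV and $m_E=9.8$ TeV;
- $BR(\mu\to3e)\simeq5\times10^{-14}$ from bilepton exchange.

A sensitivity of $10^{-16}$, the goal of Mu3e [18], would test the solution (22) up to $|\lambda|I_0v_\chi^2\simeq0.35$. Inverted ordering would exclude the solutions found here, and so would a light-neutrino signal in double beta decay at the meV level.

The main cost is the breaking scale. Embedding hypercharge requires $\alpha_X^{-1}=\alpha_Y^{-1}-3\alpha_2^{-1}>0$ at the matching scale. This combination equals 9.6 at $M_Z$ and, with Standard Model running, vanishes near 4 TeV [19]. The fields of Sec. 2 alone therefore cannot give a perturbative theory at the scale required by (25). The scale of $10^{16}$ GeV used in Ref. [4] meets the same obstacle.

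Known remedies add weak multiplets near the TeV scale [20,21]. For example, three Dirac triplets of zero hypercharge at 1 TeV change the one-loop slope $d\alpha_X^{-1}/d\ln\mu$ from $-2.6$ to $+1.2$, and give $\alpha_X^{-1}\simeq9$ at 139 TeV. If they are odd under an unbroken parity, they do not enter (6) or (11). We assume such a sector but have not constructed its $SU(3)_L$ completion.

The analysis has three further limits. The argument for arbitrary $\delta$ holds at $m_e=0$ and before the $\mu$–$\tau$ rotation, while the example that includes both effects conserves CP. Case II of Eq. (9) remains to be solved and may have different predictions. Finally, we have neglected two-loop terms and the running of the lepton couplings below $v_\chi$.
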